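\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the Hurewicz-like tests in the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\boraone}{{\bf\Sigma}^{0}_{1}}
\newcommand{\borathree}{{\bf\Sigma}^{0}_{3}}
\newcommand{\bormthree}{{\bf\Pi}^{0}_{3}}
\newcommand{\pot}{\mathrm{pot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte found a Hurewicz-like test which detects the Borel subsets of a product of two Polish spaces that no refinement of the two topologies turns into a difference of open sets of a given countable length. We give a short classical proof of this theorem, for all lengths at once and for all Borel sets. Its main step is that the square of a large set is large, and follows from Lusin's separation theorem.}

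\section{Introduction.}

This note belongs to classical descriptive set theory, for which our reference is [K]. A Borel subset of a Polish space becomes clopen in a suitable finer Polish topology. In a product, this fails if we may only refine the two factors. The following notion, due to Louveau, measures the complexity that remains.\bigskip

\noindent{\bf Definition.} {\it Let $X$, $Y$ be Polish spaces. A \emph{refinement} of $X\times Y$ is the product of a zero-dimensional Polish topology on $X$ and one on $Y$, each finer than the given topology. A Borel set $A\subseteq X\times Y$ is \emph{potentially in} a class $\Gamma$, or $\pot(\Gamma)$, if it belongs to $\Gamma$ for some refinement.}\bigskip

The notion comes from the study of Borel equivalence relations, where it provides invariants for Borel reducibility. To show that a set lies outside a class, one would like a single obstruction. The model is Hurewicz's theorem: a Borel set fails to be $G_\delta$ exactly when some continuous injection of $2^\omega$ pulls it back to the set of eventually null sequences. Louveau and Saint Raymond [Lo-SR] found such tests for the other Borel classes.

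We are concerned with the differences of open sets. Let $\xi$ be a countable ordinal and $(O_\eta)_{\eta<\xi}$ an increasing sequence of open sets. Its \emph{difference} consists of the points $z\in\bigcup_{\eta<\xi}O_\eta$ for which the least $\eta$ with $z\in O_\eta$ has parity opposite to that of $\xi$. These differences form the class $D_\xi(\boraone)$, and their complements form $\check D_\xi(\boraone)$. We put
$$\Gamma_\xi:=\begin{cases}D_\xi(\boraone)&\text{if $\xi$ is even,}\\ \check D_\xi(\boraone)&\text{if $\xi$ is odd.}\end{cases}$$
For instance, $\Gamma_1$ is the class of closed sets. We prove the following.\bigskip

\noindent{\bf Theorem.} {\it For each countable ordinal $\xi$ there is a Borel set $A_\xi\subseteq 2^\omega\times2^\omega$ such that, whenever $X$, $Y$ are Polish and $A\subseteq X\times Y$ is Borel, the following are equivalent:\smallskip

\noindent(a) $A$ is not $\pot(\Gamma_\xi)$.\smallskip

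\noindent(b) There are continuous $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $\overline{A_\xi}\cap(u\times v)^{-1}(A)=A_\xi$.}\bigskip

For sets $A$ which are both $\pot(\borathree)$ and $\pot(\bormthree)$, this is the main theorem of Lecomte's paper [Le2] (Theorem 3.5 there, and Theorem 2.9 for $\xi=1$). That proof starts from a theorem of [Le1], which gives a test depending on $A$, and makes the test uniform by a construction with many cases. Lecomte later removed the hypothesis on $A$. For $\xi=1$ he derived the result from the $\mathbb G_0$ dichotomy of [K-S-T], and observed that this derivation does not generalize ([Le3], Section 2). In [Le4] he treated all the Wadge classes of Borel sets, using effective descriptive set theory and a representation theorem of Debs and Saint Raymond. So the statement above is known, and our contribution is the proof.

The closest earlier treatment is that of Lecomte and Zamora ([Le-Z], Section 3), whose aim is injectivity. They use tests in the style of $\mathbb G_0$, a Baire category argument, and iterated closures for the product of the topologies generated by the ${\it\Delta}^1_1$ sets, relying on the effective theory of [Le4]. Our test is a variant of theirs, and our proof that (b) implies (a) follows the same idea as theirs. The iterated closures go back to Hausdorff (see [K], 22.E). Miller showed how to prove dichotomies like that of [K-S-T] classically, with Lusin's separation theorem (see [Mi]). The scheme of doubling and shrinking large sets of finite homomorphisms comes from Bernshteyn's proof of the $\mathbb G_0$ dichotomy, as described and adapted by Matos-Wiederhold [MW].

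What we add is a notion of largeness suited to potential classes. Instead of looking for one topology adapted to $A$, we call a set of finite configurations large if it contains a correct configuration for \emph{every} refinement. A Borel rectangle that obstructs the construction can then be made open, which contradicts largeness (Lemma 2.4). This one argument replaces the effective theory and the results of [Le1] and [Le4]. We need no previous dichotomy, no analysis of paths in finite graphs, and no distinction between even, odd, successor and limit values of $\xi$.

\section{A test for the sets that are not potentially transfinite differences of open sets.}

We fix a countable ordinal $\xi$. We use three textbook facts.\medskip

\noindent(F1) Countably many Borel subsets of a Polish space can be made clopen by a finer zero-dimensional Polish topology. A finer Polish topology has the same Borel sets ([K], 13.5 and 15.4).\smallskip

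\noindent(F2) Analytic sets are closed under continuous images and preimages and under countable intersections. Two disjoint analytic sets are separated by a Borel set ([K], 14.4 and 14.7).\smallskip

\noindent(F3) A Borel map between Polish spaces has a continuous restriction to some comeager set ([K], 8.38 and 11.5).\medskip

Applying (F1) to countable bases, we see that countably many refinements of $X\times Y$ have a common finer refinement, in which we may also require a given Borel rectangle to be open.

A function $\rho$ from a topological space into $\xi+1$ is \emph{upper semicontinuous} if $\{\rho\leq\eta\}$ is open for each $\eta$. The formula $O_\eta=\{\rho\leq\eta\}$ matches these functions with the increasing sequences $(O_\eta)_{\eta<\xi}$ of open sets. The difference of the sequence is the set where $\rho$ has parity opposite to that of $\xi$. Hence
\begin{equation}\label{usc}
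\text{the $\Gamma_\xi$ sets are the sets $\{\rho\text{ is odd}\}$, with $\rho$ upper semicontinuous.}
\end{equation}

\medskip\noindent{\bf (A) The basic construction.}

\begin{defi}
A \emph{frame} is a sequence $(s_n,t_n,\theta_n)_{n\in\omega}$ with $s_n,t_n\in2^n$ and $\theta_n\leq\xi$. It determines sets $G_n\subseteq2^n\times2^n$ of \emph{edges}, each edge $e$ having a \emph{label} $r(e)\leq\xi$. The only edge of $G_0$ is $(\emptyset,\emptyset)$, with label $\xi$. The edges of $G_{n+1}$ are\smallskip

\noindent- the \emph{copies} $(si,ti)$, with label $r(s,t)$, for $(s,t)\in G_n$ and $i\in2$;\smallskip

\noindent- the \emph{bridge} $(s_n0,t_n1)$, with label $\theta_n$, provided that $(s_n,t_n)\in G_n$ and $\theta_n<r(s_n,t_n)$.
\end{defi}

\noindent{\bf Notation.} Fix a frame, and consider the closed set
$$K:=\{(\alpha,\beta)\in2^\omega\times2^\omega\ /\ \forall n\ \ (\alpha|n,\beta|n)\in G_n\}.$$
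Along a point of $K$, the label is unchanged at each copy and drops at each bridge. So there are only finitely many bridges, and the label has a final value $r(\alpha,\beta)$. Thus the points of $K$ with label $\eta$ are the pairs $(s\gamma,t\gamma)$, where $(s,t)$ is an edge with label $\eta$ and $\gamma\in2^\omega$. In particular $K$ contains the diagonal, where $r=\xi$, and the set
$$K_{\rm even}:=\{(\alpha,\beta)\in K\ /\ r(\alpha,\beta)\text{ is even}\}$$
is $F_\sigma$.\medskip

\noindent$\bullet$ Let $X$, $Y$ be Polish and $A\subseteq X\times Y$ be Borel. Put $P_\eta:=A$ for $\eta$ even, and $P_\eta:=(X\times Y)\setminus A$ for $\eta$ odd. For each refinement $\tau$ we define Borel sets by induction on $\eta\leq\xi$:
$$E^\tau_\eta:=P_\eta\cap\bigcap_{\theta<\eta}\overline{E^\tau_\theta}^{\,\tau}.$$
By induction, $E^{\tau'}_\eta\subseteq E^\tau_\eta$ if $\tau'$ is finer than $\tau$.\medskip

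\noindent$\bullet$ Let $C_n:=X^{2^n}\times Y^{2^n}$. For $c=(f,g)\in C_n$ and $s,t\in 2^n$, put $c(s,t):=(f(s),g(t))$. We identify $C_{n+1}$ with $C_n\times C_n$: the pair $\big((f_0,g_0),(f_1,g_1)\big)$ is the point $c$ of $C_{n+1}$ with
$$c(si,tj)=(f_i(s),g_j(t)).$$
The configurations that are correct for $\tau$ form the Borel set
$$H^\tau_n:=\{c\in C_n\ /\ \forall e\in G_n\ \ c(e)\in E^\tau_{r(e)}\},$$
which also shrinks when $\tau$ gets finer.

\begin{defi}
A set $S\subseteq C_n$ is \emph{large} if it meets $H^\tau_n$ for every refinement $\tau$.
\end{defi}

If a countable union $\bigcup_kS^k$ is large, then some $S^k$ is large. Indeed, if each $S^k$ misses some $H_n^{\tau_k}$, then the union misses $H^\tau_n$ for any $\tau$ finer than all the $\tau_k$.

\begin{lem}
If $A$ is not $\pot(\Gamma_\xi)$, then $C_0$ is large.
\end{lem}

\noindent{\bf Proof.} Suppose that $H_0^\tau=E^\tau_\xi$ is empty. For $z\in X\times Y$, let $\rho(z)$ be the least $\eta\leq\xi$ with $z\notin\overline{E^\tau_\eta}^{\,\tau}$. Then $\rho$ is upper semicontinuous for $\tau$. The point $z$ lies in $\overline{E^\tau_\theta}^{\,\tau}$ for all $\theta<\rho(z)$, but not in $E^\tau_{\rho(z)}$. So $z\notin P_{\rho(z)}$. This says that $A=\{\rho\text{ is odd}\}$, and $A$ is $\pot(\Gamma_\xi)$ by \eqref{usc}.\hfill$\square$

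\begin{lem}
If $S\subseteq C_n$ is analytic and large, then $S\times S\subseteq C_{n+1}$ is large.
\end{lem}

\noindent{\bf Proof.} Fix a refinement $\tau$, and put $H:=S\cap H^\tau_n\neq\emptyset$. Every point of $H\times H$ satisfies the conditions that $H^\tau_{n+1}$ imposes on the copies. So we are done unless $G_{n+1}$ has a bridge. In that case, consider the analytic sets
$$U:=\{f(s_n)\ /\ (f,g)\in H\},\qquad V:=\{g(t_n)\ /\ (f,g)\in H\}.$$
As $c$ ranges over $H\times H$, the point $c(s_n0,t_n1)$ ranges over $U\times V$. It is therefore enough to show that $U\times V$ meets $E:=E^\tau_{\theta_n}$.

Suppose it does not. By (F2), some Borel set $U'\supseteq U$ misses the projection of $E\cap(X\times V)$ on $X$. Next, some Borel set $V'\supseteq V$ misses the projection of $E\cap(U'\times Y)$ on $Y$. Thus $U'\times V'$ misses $E$. Let $\tau'$ be a refinement finer than $\tau$ in which $U'\times V'$ is open.

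Since $S$ is large, there is $c\in S\cap H^{\tau'}_n\subseteq H$. Then $c(s_n,t_n)\in U'\times V'$. But $\theta_n<r(s_n,t_n)$, so
$$c(s_n,t_n)\in E^{\tau'}_{r(s_n,t_n)}\subseteq\overline{E^{\tau'}_{\theta_n}}^{\,\tau'}\subseteq\overline{E}^{\,\tau'}.$$
Hence the $\tau'$-open set $U'\times V'$ meets $E$, a contradiction.\hfill$\square$

\begin{thm}
If $A$ is not $\pot(\Gamma_\xi)$, then there are continuous $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $K\cap(u\times v)^{-1}(A)=K_{\rm even}$.
\end{thm}

\noindent{\bf Proof.} By (F1), there is a finer Polish topology on $X\times Y$ in which $A$ is clopen (it need not be a product topology). Let $d$ be a complete metric for it. We construct large Borel sets $S_n\subseteq C_n$ such that, writing $S_n(e):=\{c(e)\ /\ c\in S_n\}$,
$$\begin{array}{ll}
(i)&S_{n+1}\subseteq S_n\times S_n,\\[2pt]
(ii)&S_n(e)\subseteq P_{r(e)}\text{ and }S_n(e)\text{ has $d$-diameter at most }2^{-n}\text{, for each }e\in G_n.
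\end{array}$$

\noindent$\bullet$ Put $S:=C_0$ if $n=0$, and $S:=S_{n-1}\times S_{n-1}$ otherwise. This set is large by Lemmas 2.3 and 2.4. Partition $A$ and its complement into countably many Borel pieces of $d$-diameter at most $2^{-n}$. For each choice of pieces $B_e\subseteq P_{r(e)}$, $e\in G_n$, form the Borel set
$$\{c\in S\ /\ \forall e\in G_n\ \ c(e)\in B_e\}.$$
There are countably many such sets, as $G_n$ is finite. Their union contains $S\cap H^\tau_n$ for every $\tau$, so it is large. Hence one of them is large, and we take it as $S_n$.\medskip

\noindent$\bullet$ Pick $(f_n,g_n)\in S_n$ for each $n$. Let $(\alpha,\beta)\in K$ and $e_n:=(\alpha|n,\beta|n)$. By (i), we have $S_{n+1}(e_{n+1})\subseteq S_n(e_n)$ whenever $e_{n+1}$ is a copy, hence for all but finitely many $n$. By (ii), the limit
$$h(\alpha,\beta):=\lim_n\ \big(f_n(\alpha|n),g_n(\beta|n)\big)$$
exists for $d$, and belongs to the $d$-closed set $P_{r(\alpha,\beta)}$.

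There are no bridges along the diagonal, so there the $n$-th term is within $2^{-n}$ of the limit. The formula $(u(\alpha),v(\alpha)):=h(\alpha,\alpha)$ therefore defines continuous maps $u$ and $v$. Convergence for $d$ implies convergence of both coordinates, so $f_n(\alpha|n)\to u(\alpha)$ and $g_n(\beta|n)\to v(\beta)$ for all $\alpha,\beta\in2^\omega$. Consequently, for $(\alpha,\beta)\in K$,
$$(u(\alpha),v(\beta))=h(\alpha,\beta)\in P_{r(\alpha,\beta)}.$$
This point is in $A$ exactly when $r(\alpha,\beta)$ is even.\hfill$\square$\bigskip

\noindent{\bf (B) The existence of tests.}\bigskip

\noindent{\bf Notation.} There are countably many triples $(s,t,\theta)$ with $s,t\in2^{<\omega}$, $|s|=|t|$ and $\theta\leq\xi$. Assign to them distinct integers $n\geq|s|$, and put
$$(s_n,t_n,\theta_n):=(s0^{n-|s|},t0^{n-|s|},\theta).$$
For the unassigned $n$, take $(0^n,0^n,\xi)$. From now on we use this frame, and we set
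$$A_\xi:=K_{\rm even}.$$
A \emph{tail class} is a class of the relation of eventual equality on $2^\omega$. The two coordinates of a point of $K$ lie in the same tail class.

\begin{lem}
Let $Q$ be a tail class, $(\alpha,\beta)\in K\cap Q^2$ and $\theta<r(\alpha,\beta)$. Then $(\alpha,\beta)$ is a limit of points of $K\cap Q^2$ with label $\theta$. In particular, $\overline{A_\xi}=K$.
\end{lem}

\noindent{\bf Proof.} Given $m$, let $n$ be assigned to $(\alpha|m,\beta|m,\theta)$. Then $(s_n,t_n)$ is an iterated copy of $(\alpha|m,\beta|m)$, so it is an edge with label at least $r(\alpha,\beta)>\theta$. Thus $G_{n+1}$ has a bridge, with label $\theta$. Let $\gamma:=(\alpha(n+1),\alpha(n+2),\dots)$. The point $(s_n0\gamma,t_n1\gamma)$ is in $K\cap Q^2$, has label $\theta$, and agrees with $(\alpha,\beta)$ below $m$. Taking $\theta=0$, we see that the points with odd label lie in $\overline{A_\xi}$.\hfill$\square$

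\begin{thm}
Let $X$, $Y$ be Polish spaces and $A\subseteq X\times Y$ be Borel. The following are equivalent:\smallskip

\noindent(a) $A$ is not $\pot(\Gamma_\xi)$.\smallskip

\noindent(b) There are continuous $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $\overline{A_\xi}\cap(u\times v)^{-1}(A)=A_\xi$.
\end{thm}

\noindent{\bf Proof.} Theorem 2.5 and Lemma 2.6 show that (a) implies (b).\medskip

\noindent$\bullet$ Suppose that (b) holds and (a) fails. By \eqref{usc}, $A=\{\rho\text{ is odd}\}$, where $\rho:X\times Y\to\xi+1$ is upper semicontinuous for some refinement. The maps $u$ and $v$ are Borel for the refined topologies of $X$ and $Y$. By (F3), their restrictions to some comeager set are continuous for these topologies. This comeager set contains a whole tail class $Q$, since the tail classes are the orbits of a countable group of homeomorphisms. So
$$\rho'(\alpha,\beta):=\rho(u(\alpha),v(\beta))$$
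is upper semicontinuous on $K\cap Q^2$. By (b), $\rho'$ is odd exactly where $r$ is even, so $\rho'$ and $r$ never agree.\medskip

\noindent$\bullet$ We show that $\rho'(z)>r(z)$ for $z\in K\cap Q^2$, by induction on $r(z)$. Let $\theta<r(z)$. The relatively closed set $\{\rho'>\theta\}$ contains the points of $K\cap Q^2$ with label $\theta$, by the induction hypothesis. By Lemma 2.6 it contains $z$. Thus $\rho'(z)\geq r(z)$, and equality is excluded.

For $\alpha\in Q$ we get $\rho'(\alpha,\alpha)>\xi$, which is impossible.\hfill$\square$\bigskip

\noindent{\bf Remarks.} (a) The proof also gives the separation form of the theorem, which is the case $\Gamma=\Gamma_\xi$, in dimension two, of [Le4], Theorem 1.3. {\it If $A,B\subseteq X\times Y$ are disjoint and analytic, then either a $\pot(\Gamma_\xi)$ set contains $A$ and misses $B$, or there are continuous $u$, $v$ such that $u\times v$ maps $A_\xi$ into $A$ and $\overline{A_\xi}\setminus A_\xi$ into $B$, but not both.}

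Theorem 2.7, applied to a separating set, shows that the two cases exclude each other. For the rest, put $P_\eta:=B$ for odd $\eta$. The sets $E^\tau_\eta$ and $H^\tau_n$ are now analytic. The proof of Lemma 2.3 gives a separating set unless $C_0$ is large, and Lemma 2.4 is unchanged. In the proof of Theorem 2.5, let $d$ be a complete compatible metric on $X\times Y$. Take a complete separable metric space $W$, split into clopen sets $W_0$, $W_1$, and a $1$-Lipschitz map $\pi:W\to X\times Y$ with $\pi[W_0]=A$ and $\pi[W_1]=B$. Let the $S_n$ be analytic, and replace (ii) by $S_n(e)\subseteq\pi[F_e]$. Here $F_e$ is a closed subset of $W_0$ or $W_1$, according to the parity of $r(e)$, of diameter at most $2^{-n}$, and $F_{(si,ti)}\subseteq F_{(s,t)}$. As before, countably many choices of $(F_e)_{e\in G_n}$ suffice at each step. Along $(\alpha,\beta)\in K$, the sets $F_{e_n}$ eventually decrease to a point $w$, and $h(\alpha,\beta)=\pi(w)\in P_{r(\alpha,\beta)}$.\medskip

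\noindent(b) Applying Theorem 2.7 to the complement of $A$ gives the test for the dual classes ([Le2], Theorem 3.6), again for all Borel sets:

\begin{thm}
Let $X$, $Y$ be Polish spaces and $A\subseteq X\times Y$ be Borel. The following are equivalent:\smallskip

\noindent(a) $A$ is not $\pot(\check\Gamma_\xi)$.\smallskip

\noindent(b) There are continuous $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $\overline{A_\xi}\cap(u\times v)^{-1}(A)=\overline{A_\xi}\setminus A_\xi$.
\end{thm}

\section{References.}

\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1-44

\noindent[Le1]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan}, Trans. Amer. Math. Soc. 347 (1995), 4433-4460

\noindent[Le2]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan}, Fund. Math. 156 (1998), 131-165; arXiv:0710.0130

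\noindent[Le3]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241-262; arXiv:0710.0152

\noindent[Le4]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221 (2013); arXiv:1002.1455

\noindent[Le-Z]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane}, arXiv:1507.05015

\noindent[Lo-SR]\ \ A. Louveau and J. Saint Raymond, {\it Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. 304 (1987), 431-467

\noindent[MW]\ \ T. Matos-Wiederhold, {\it A concise proof of the $L_0$ dichotomy}, arXiv:2604.02589

\noindent[Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set theory}, Bull. Symbolic Logic 18 (2012), 554-575

\end{document}
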